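\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage{titlesec,hyperref}
\titleformat{\subsection}{\it}{\thesubsection.\enspace}{1.5pt}{}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}
\title{Sharp decay of full compressible Navier-Stokes equations\\ with large potential force}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
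We determine the decay rates of the spatial derivatives of small perturbations of the stationary solution to the full compressible Navier-Stokes (CNS) equations in $\R^3$, for a potential force of arbitrary size. If the potential lies in the critical space $\dot B^{1/2}_{2,1}$, and the initial perturbation is small in $H^N$ and belongs to $L^1$, then the derivatives of order $k\le N$ decay in $L^2$ like $t^{-\min\{3/4+k/2,\,3/2\}}$. The corresponding rates are obtained for data in $\dot B^{-s}_{2,\infty}$, $0\le s\le\frac32$. We identify the limit of $t^{3/2}$ times the perturbation, and deduce matching lower bounds for every nonzero potential. In particular, the rates $t^{-3/4-k/2}$ with $k\geq2$, which have been stated for small potentials, do not hold. The condition on the potential is optimal in the Besov scale: even the rate $t^{-3/4}$ fails for an arbitrarily small potential that lies in $\dot B^{1/2}_{2,r}$ for all $r>1$.
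\end{abstract}

\section{Introduction}
A viscous, heat-conducting gas which fills $\R^3$ and is subject to a time-independent force $-\na\phi$ obeys the full compressible Navier-Stokes (CNS) equations
\begin{equation}\label{ns}
\left\{\begin{array}{l}
\rho_t+\dive(\rho u)=0,\\
\rho(u_t+u\cdot\na u)+\na p(\rho,\theta)-\mu\Delta u-(\mu+\lambda)\na\dive u+\rho\na\phi=0,\\
c_\nu\rho(\theta_t+u\cdot\na\theta)+\theta p_\theta(\rho,\theta)\dive u-\kappa\Delta\theta-\Psi(u)=0.
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $\theta$. The constants satisfy $\mu,\kappa,c_\nu>0$ and $2\mu+3\lambda\ge0$, and $\Psi(u)=\frac\mu2|\na u+\na^Tu|^2+\lambda(\dive u)^2$. We prescribe
\begin{equation}\label{data}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0)(x)\to(\rho_\infty,0,\theta_\infty)\quad\text{as }|x|\to\infty,
\end{equation}
with $\rho_\infty>0$, and choose the unit of temperature so that $\theta_\infty=1$. The stationary solution is $(\rho^*(x),0,1)$, where
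\begin{equation}\label{stat}
\int_{\rho_\infty}^{\rho^*(x)}\frac{p_\rho(r,1)}{r}\,dr+\phi(x)=0.
\end{equation}
We study the large time behavior of $W=(n,u,q)=(\rho-\rho^*,u,\theta-1)$, whose initial value is denoted by $W_0$. Let us first recall what is known.

\textbf{Results for constant equilibria.}
For $\phi=0$, global solutions with small $H^3$ data, and their decay for $L^1$ data, are due to Matsumura and Nishida \cite{MN79,MN80}. The $L^p$ theory was developed by Ponce \cite{Po} and by Hoff and Zumbrun \cite{HZ}, and Guo and Wang \cite{GW} treated data in negative Sobolev spaces. In this setting each spatial derivative gains a factor $t^{-1/2}$, as for the heat equation.

\textbf{Results for nonconstant equilibria.}
The stability of $(\rho^*,0,1)$ for small potentials was proved in \cite{MN83}. For stability under large potentials see Matsumura and Padula \cite{MP}, and for weak solutions Matsumura and Yamagata \cite{MY}. Rates of convergence for small forces were first given by Deckelnick \cite{De}, and were improved in \cite{ST,DLUY}. For \eqref{ns} with a small localized potential and $W_0\in H^3\cap L^1$, Duan, Ukai, Yang and Zhao \cite{DUYZ} obtained
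\[
\|W(t)\|_{L^2}\ls(1+t)^{-\frac34},\qquad \|\na W(t)\|_{H^2}\ls(1+t)^{-\frac54};
\]
see also \cite{Wa}. Gao, Li and Yao \cite{GLY1} then stated that, if $\sum_{k\le4}\|(1+|x|)^k\na^k\phi\|_{L^2\cap L^\infty}$ is small,
\begin{equation}\label{claim}
\|\na^kW(t)\|_{L^2}\ls(1+t)^{-\frac34-\frac k2},\qquad k=0,1,2,3.
\end{equation}
The barotropic version of \eqref{claim} is stated in \cite{GLY2}.

More recent work uses unweighted spaces and still requires a small force. For barotropic flow, Deguchi \cite{Deg} obtained the heat rates in $\dot H^\sigma$, $|\sigma|<\frac32$, and he treats the heat-conducting system with a time-periodic force in \cite{Deg2}. Tsuda \cite{Ts} allowed backgrounds in weak $L^3$, with a small loss in the rates. Ni, Wang and Zhang \cite{NWZ} proved global existence for barotropic flow with $\phi$ small in $\dot B^{1/2}_{2,1}\cap\dot B^{9/2}_{2,1}$. For data in $\dot B^{-s}_{2,\infty}$, $1<s\le\frac32$, they obtained two-sided bounds for $k=0,1$ when $\phi$ is also small in $\dot B^{3/2-s}_{2,\infty}$. They point out that the term $u\na^3\rho^*$ prevents their method from reaching $k=2$.

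\textbf{\textit{Our aim is to find the true decay rate of every derivative, with no smallness of the potential and under the weakest decay of the potential in the Besov scale.}}

Throughout, $N\geq3$ is an integer and we assume:
\begin{itemize}
\item[(H)] $\phi\in L^6$ and $\na\phi\in H^N$. Equation \eqref{stat} has a solution $\rho^*$ with values in a compact interval $I\subset(0,\infty)$ containing $\rho_\infty$. Near $I\times\{1\}$, the pressure $p$ is smooth and $p_\rho>0$.
\end{itemize}
For the ideal gas $p=R\rho\theta$ we have $\rho^*=\rho_\infty e^{-\phi/R}$, so only the first sentence of (H) is a restriction. We write $a=p_\rho(\rho^*,1)$ and $b=p_\theta(\rho^*,1)$.

\begin{theo}\label{T1}
Assume {\rm(H)}. There is $\delta>0$ such that, if $\|W_0\|_{H^N}\le\delta$, then \eqref{ns}--\eqref{data} has a unique global solution with $W\in C([0,\infty);H^N)$ and
\begin{equation}\label{energy}
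\|W(t)\|_{H^N}^2+\int_0^t\big(\|\na n\|_{H^{N-1}}^2+\|\na(u,q)\|_{H^N}^2\big)d\tau\le C\|W_0\|_{H^N}^2.
\end{equation}
Suppose further that
\begin{equation}\label{crit}
\phi\in\dot B^{1/2}_{2,1}.
\end{equation}
Then $\delta$ can be chosen so that, whenever $0\le s\le\frac32$ and $\mathcal K_s=\|W_0\|_{H^N}+\|W_0\|_{\dot B^{-s}_{2,\infty}}$ is finite,
\begin{equation}\label{upper}
\|\na^kW(t)\|_{L^2}\le C\mathcal K_s(1+t)^{-\frac s2-\min\{\frac k2,\frac34\}}\quad(0\le k\le N),\qquad
\|W(t)\|_{L^\infty}\le C\mathcal K_s(1+t)^{-\frac s2-\frac34}.
\end{equation}
The constants $\delta$ and $C$ may depend on $\phi$, and $C$ may depend on $s$.
\end{theo}

Since $L^r\subset\dot B^{-s}_{2,\infty}$ for $s=3(\frac1r-\frac12)$, this covers data in $L^r$ for all $1\le r\le2$. For $L^1$ data the rates are $t^{-3/4}$, $t^{-5/4}$, and then $t^{-3/2}$ for every $k\geq2$. The next theorem explains why they stop improving. Put
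\[
d=c_\nu\rho_\infty+\frac{p_\theta(\rho_\infty,1)^2}{\rho_\infty p_\rho(\rho_\infty,1)},\qquad
Q_0=\int\Big(\frac12\rho_0|u_0|^2+c_\nu\rho_0(\theta_0-1)+(\phi-R)(\rho_0-\rho^*)\Big)dx,
\]
where $Q_0$ is used only for the ideal gas.

\begin{theo}\label{T2}
Assume {\rm(H)}, \eqref{crit} and $\|W_0\|_{H^N}\le\delta$.

{\rm(i)} If $W_0\in L^1$, there are $\mathbf m\in\R^3$ and $\mathfrak q\in\R$ such that, as $t\to\infty$,
\[
t^{\frac32}W(t)\to W^\sharp\ \text{ locally uniformly},\qquad
t^{\frac32}\na^2W(t)\to\na^2W^\sharp\ \text{ in }H^{N-3}\text{ and weakly in }H^{N-2}.
\]
Here $W^\sharp=(n^\sharp,u^\sharp,q^\sharp)$ is the unique solution in $\R^5+\dot B^{3/2}_{2,1}$ of
\[
\dive(\rho^*u^\sharp)=0,\qquad \na(an^\sharp+bq^\sharp)+n^\sharp\na\phi=\mu\Delta u^\sharp+(\mu+\lambda)\na\dive u^\sharp,\qquad b\dive u^\sharp=\kappa\Delta q^\sharp
\]
such that, as $|x|\to\infty$,
\begin{equation}\label{limit}
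(an^\sharp+bq^\sharp,u^\sharp,q^\sharp)\to\Big(0,\ \frac{2}{3\rho_\infty}\Big(\frac{\rho_\infty}{4\pi\mu}\Big)^{\frac32}\mathbf m,\ \frac1d\Big(\frac{d}{4\pi\kappa}\Big)^{\frac32}\mathfrak q\Big).
\end{equation}
Moreover $\mathbf m=\mathcal LW_0+O(\|W_0\|_{H^N}\|W_0\|_{L^1\cap H^N})$, where $\mathcal L:L^1\to\R^3$ is linear, bounded and onto. For the ideal gas, $\mathfrak q=Q_0$.

{\rm(ii)} Let $\phi\not\equiv0$ and $W_0\in L^1$. Suppose that $\mathbf m\ne0$, or that the gas is ideal and $Q_0\ne0$. Then, with $s=\frac32$, there is $c>0$ such that for all large $t$
\begin{equation}\label{lower}
\|\na^kW(t)\|_{L^2}\geq c\,t^{-\frac s2-\min\{\frac k2,\frac34\}},\qquad0\le k\le N.
\end{equation}
If $\mathbf m\neq0$, the bounds with $k\geq2$ hold for $u$ alone.

{\rm(iii)} Let $\phi\not\equiv0$ and $0<s<\frac32$. Then \eqref{lower} holds for some arbitrarily small data in $H^N\cap\dot B^{-s}_{2,\infty}$.
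\end{theo}

It is natural to ask whether \eqref{crit} can be dropped, or at least weakened. It cannot be weakened in the Besov scale.

\begin{theo}\label{T3}
Consider the ideal gas with
\[
\phi=\varepsilon\Delta\big(x_1\log\log(e^2+|x|^2)\big),\qquad\varepsilon\ne0.
\]
Then {\rm(H)} holds, and $\phi\in\dot B^{1/2}_{2,r}$ for every $r>1$. If $W_0\in L^1$, $\|W_0\|_{H^N}\le\delta$ and $Q_0\ne0$, then
\[
\limsup_{t\to\infty}t^{\frac34}\|W(t)\|_{L^2}=\infty.
\]
\end{theo}

\begin{rema}
The potentials of \cite{GLY1} lie in $H^4$ and so satisfy \eqref{crit}. By Theorem \ref{T2}, the estimate \eqref{claim} is false for $k=2,3$, for every such $\phi\not\equiv0$. For the ideal gas, a counterexample is given by $\rho_0=\rho^*$, $u_0=0$ and any small nonzero $\theta_0-1\in C_c^\infty$ with $\theta_0\geq1$. We do not assume $p_\theta\ne0$, so barotropic flow is included, and the corresponding statement in \cite{GLY2} fails too. Both papers use the inequality $\|(1+|x|)^{-k}f\|_{L^2}\ls\|(1+|x|)^{1-k}\na f\|_{L^2}$ with $k\geq2$. This is false in $\R^3$, as one sees by dilating a cut-off function. The results of \cite{GLY2} without force are not affected.
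\end{rema}

\begin{rema}
Under {\rm(H)}, condition \eqref{crit} holds if $\na\phi\in L^r$ for some $1\le r<\frac32$, for instance if $|\na\phi|\ls(1+|x|)^{-2-\epsilon}$. The potential in Theorem \ref{T3} is $o(|x|^{-1})$, so no size condition admitting Newtonian tails can be sufficient. We do not decide the case of radial Newtonian tails. Also, unlike \cite{Deg,NWZ}, we require the data to be small in $L^2$.
\end{rema}

\textbf{We now describe the main ideas of the proofs.}
A large force cannot be treated as a source term, so we estimate the semigroup of the system linearized at $\rho^*$. With the pressure as unknown, this system reads $MU_t+(B_0+V)U=0$. Here $B_0$ has constant coefficients, $M$ is positive definite, and $V=O(|\na\phi|)$ is skew-symmetric. Skew-symmetry and the Fredholm alternative show that $I+B_0^{-1}V$ is invertible, whatever the size of $V$. Below a sufficiently low frequency, \eqref{crit} makes $V$ a small perturbation. Above that frequency, the average of $U$ over a long time interval almost solves the stationary problem, and it differs from $U$ by a rapidly decaying error. This gives
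\[
U(t)\approx(I+B_0^{-1}V)^{-1}U_{\rm free}(t).
\]
Near the origin the free solution is almost constant and of size $t^{-3/2}$. The operator $(I+B_0^{-1}V)^{-1}$ turns this constant into a nonconstant profile, so further derivatives gain nothing.

Profiles given by zero-energy solutions are classical for Schr\"odinger and diffusion equations \cite{JK,Mu}, and $t^{-3/2}$ is also the local decay rate for compressible flow in exterior domains \cite{KS}. Our use of time integrals of critical norms is in the spirit of Yamazaki \cite{Ya} and Deguchi \cite{Deg}. The energy estimates follow the scheme of \cite{MN80,MN83}. Theorem \ref{T3} rests on the creation of momentum by buoyancy, an effect found for the Boussinesq system by Brandolese and Schonbek \cite{BS}.

\textbf{Notation:} $\|\cdot\|$ and $\la\cdot,\cdot\ra$ are the norm and inner product of $L^2(\R^3)$, and $\dot H^1=\{f\in L^6:\na f\in L^2\}$. We write $A\ls B$ for $A\le CB$, where $C$ does not depend on time. Fix a radial nonincreasing $\varphi_0\in C_c^\infty$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Set $\Pi_j=\varphi_0(2^{-j}D)$, $\Delta_j=\Pi_j-\Pi_{j-1}$, $f^l=\Pi_0f$ and $f^h=f-f^l$. The norm of $\dot B^\sigma_{2,r}$ is the $\ell^r$ norm of $(2^{j\sigma}\|\Delta_jf\|)_{j\in\mathbb Z}$.

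Section \ref{S2} collects product estimates. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S4}.

\section{Preliminary}\label{S2}
For an integer $m\geq0$, let $X_m$ be the Banach space of functions $f$ such that $\Pi_jf\to0$ uniformly as $j\to-\infty$ and
\[
\|f\|_{X_m}=\sum_{j\le0}2^{\frac{3j}2}\|\Delta_jf\|+\|f^h\|_{H^m}<\infty.
\]
We write $X=X_1$. By Bernstein's inequality, $\|f\|_{X_0}$ controls $\|f^l\|_{W^{k,\infty}}$, $\|\na f^l\|_{W^{k,3}}$ and $\|\na^2f^l\|_{H^k}$ for every $k$. Treating $f^l$ and $f^h$ separately, one obtains the following inequalities.

\begin{lemm}
For $f\in X_m$ and $\epsilon>0$,
\begin{gather}
\|f\|_{X_m}\ls\|\na f\|_{H^{m-1}},\qquad\|\na f\|_{X_{m-1}}\ls\|f\|_{X_m}\ls\|f\|_X+\|\na^mf\|\qquad(m\geq1),\label{x1}\\
\|f\|_{L^\infty}+\|\na^2f\|_{H^{m-2}}\ls\|f\|_{X_m}\le\epsilon\|\na^{m+1}f\|+C_\epsilon\|f\|_X\qquad(m\geq2),\label{x2}\\
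\|\na f\|\ls\|f\|^{\frac13}\|f\|_X^{\frac23}+\|f\|_X,\qquad|\la\Phi,f\ra|\ls\|\Phi\|_{\dot B^{-3/2}_{2,\infty}\cap L^2}\|f\|_X.\label{x3}
\end{gather}
\end{lemm}

\begin{lemm}\label{prod}
If $k,k'\geq m\geq0$ and $k+k'\geq m+2$, then
\begin{equation}\label{p1}
\|\gamma f\|_{H^m}\ls\|\gamma\|_{H^k}\|f\|_{X_{k'}}.
\end{equation}
If $\beta\in L^6$ and $1\le|\alpha|=m\le N$, then
\begin{equation}\label{p2}
\|[\pa^\alpha,\beta]f\|\ls\|\na\beta\|_{H^{N-1}}\|f\|_{X_{m-1}},\qquad
\|\na(\beta f)\|_{H^{m-1}}\ls\|\na\beta\|_{H^{N-1}}\|f\|_{X_m}.
\end{equation}
\end{lemm}
\begin{proof}
For $f^h$ these are the usual Sobolev product and commutator estimates. For $f^l$, put $f^l$ and its derivatives in $L^\infty$, except in terms where $\beta$ is not differentiated. There use $\|\beta\|_{L^6}\|\na f^l\|_{W^{m-1,3}}$.
\end{proof}

The next lemma is where \eqref{crit} enters. Let $\Y=\dot B^{-1/2}_{2,1}\cap H^2$. The space $C_c^\infty$ is dense in $\Y$.

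\begin{lemm}\label{low}
Let $\beta\in L^6$ and $\gamma,\na\beta\in\Y$, and put $\varsigma_i=2^{-i/2}\|\Delta_i\gamma\|+2^{i/2}\|\Delta_i\beta\|$. There are $c_j\geq0$, independent of $f$, with $\sum_{j\le0}c_j\ls\|\gamma\|_\Y+\|\na\beta\|_\Y$ and
\begin{equation}\label{l1}
2^{-\frac j2}\|\Delta_j(\gamma f)\|+2^{\frac j2}\|\Delta_j(\beta f)\|\le c_j\|f\|_X\qquad(j\le0).
\end{equation}
Furthermore,
\begin{gather}
\|\gamma f\|_{\dot H^{-1}}\ls\|\gamma\|_\Y\|\na f\|,\label{l2}\\
|\la\gamma,f\ra|+\|\gamma f\|_{\dot B^{-3/2}_{2,\infty}}+\|\beta f\|_{L^{3/2}}\ls\sum_{i\in\mathbb Z}\varsigma_i\min\{2^{\frac i2}\|f\|,2^{-\frac i2}\|\na f\|\}.\label{l3}
\end{gather}
\end{lemm}
\begin{proof}
Multiplication by a function $\psi$ is bounded on $L^2$, on $\dot H^1$ and, by duality, on $\dot H^{-1}$, with norm at most $C(\|\psi\|_{L^\infty}+\|\na\psi\|_{L^3})$. Taking $\psi=f^l$ gives
\[
2^{-\frac j2}\|\Delta_j(f^l\Delta_i\gamma)\|+2^{\frac j2}\|\Delta_j(f^l\Delta_i\beta)\|\ls2^{-\frac{|i-j|}2}\varsigma_i\|f\|_X.
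\]
Also $\|\Delta_j(\gamma f^h)\|\ls2^{3j/2}\|\gamma\|\|f^h\|$ and $\|\Delta_j(\beta f^h)\|\ls\|\beta\|_{L^\infty}\|f^h\|$. Summing over $i$ proves \eqref{l1}.

Estimate \eqref{l2} follows by duality from $\|f\Phi\|_{\dot H^{1/2}}\ls\|\na(f\Phi)\|_{L^{3/2}}\ls\|\na f\|\|\na\Phi\|$.

For \eqref{l3}, we have $\|f\Delta_i\gamma\|_{L^1}\le\|\Delta_i\gamma\|\|f\|$. If $\|\Phi\|=1$, the multiplier bound with $\psi=\Delta_j\Phi$ gives
\[
|\la\Delta_j(f\Delta_i\gamma),\Phi\ra|\le\|\Delta_i\gamma\|_{\dot H^{-1}}\|\na(f\Delta_j\Phi)\|\ls2^{-i}2^{\frac{3j}2}\|\Delta_i\gamma\|\|\na f\|.
\]
This bounds the second term of \eqref{l3}, and the first is immediate. For the third, use
$\|f\Delta_i\beta\|_{L^{3/2}}\le\min\{\|\Delta_i\beta\|_{L^6}\|f\|,\|\Delta_i\beta\|\|f\|_{L^6}\}$.
\end{proof}

We also use two facts from \cite[Theorems 2.47, 2.52 and 2.61]{BCD}, and two elementary integrals. The latter follow by splitting at $\tau=t/2$.

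\begin{lemm}\label{facts}
{\rm(a)} Functions in $\dot B^{3/2}_{2,1}$ are multipliers of $\dot B^{-s}_{2,\infty}$ for $0\le s\le\frac32$. If $G$ is smooth, $G(0)=0$ and $\phi\in\dot B^{1/2}_{2,1}\cap L^\infty$, then $G(\phi)\in\dot B^{1/2}_{2,1}$.

{\rm(b)} Uniformly in $0\le r\le\frac54$ and $\nu>0$,
\[
\int_0^t(1+t-\tau)^{-\frac54}(1+\tau)^{-r}d\tau\ls(1+t)^{-r},\qquad
\int_0^t\nu e^{-\nu(t-\tau)}(1+\tau)^{-\frac34}d\tau\ls(1+t)^{-\frac34}.
\]
\end{lemm}

\section{Decay of the full CNS equations with large potential force}\label{S3}
Put $L=\mu\Delta+(\mu+\lambda)\na\dive$ and
\[
g=\frac{\na\rho^*}{\rho^*}=-\frac{\na\phi}a,\qquad\sigma=\frac{an}{\rho^*},\qquad P=an+bq,\qquad v=(u,q),\qquad U=(P,u,q).
\]
By a \emph{coefficient} we mean a smooth function of $\rho^*$. Under (H), a coefficient is a constant plus a function $\beta\in L^6$ with $\na\beta\in H^N$. Under \eqref{crit} we also have $\na\beta\in\Y$. The unknowns $W$, $U$ and $(\sigma,v)$ are related by invertible matrices of coefficients. By Lemmas \ref{prod} and \ref{facts}, they have equivalent norms in $L^r$, $\dot B^{-s}_{2,\infty}$, $H^m$ and $X_m$, and their gradients have equivalent norms in $H^{m-1}$, for $1\le m\le N$. We use this without comment.

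Since $\rho^*\na\sigma=\na(an)+n\na\phi$, system \eqref{ns} becomes
\begin{equation}\label{pert}
\left\{\begin{array}{l}
n_t+\dive(\rho^*u)=f_1,\\
\rho^*u_t+\rho^*\na\sigma+\na(bq)-Lu=f_2,\\
c_\nu\rho^*q_t+b\dive u-\kappa\Delta q=f_3,
\end{array}\right.
\end{equation}
where $f_1=-\dive(nu)$ and
\begin{align*}
f_2&=-\rho^*u\cdot\na u-\frac n\rho(Lu-\na P-n\na\phi)-\frac{\rho^*}\rho\na\big(p(\rho,\theta)-p(\rho^*,1)-P\big),\\
f_3&=-c_\nu\rho^*u\cdot\na q-\frac n\rho\kappa\Delta q-\Big(\frac{\rho^*}\rho\theta p_\theta-b\Big)\dive u+\frac{\rho^*}\rho\Psi(u).
\end{align*}
Divide the first equation by $\rho^*$, and subtract $b$ times the result from the third. This gives
\begin{equation}\label{sym}
MU_t+BU=F,\qquad B=B_0+V,\qquad F=\Big(\frac{f_1}{\rho^*},f_2,f_3-\frac{bf_1}{\rho^*}\Big),
\end{equation}
where, with $n=(P-bq)/a$,
\begin{gather*}
MU=\Big(\frac n{\rho^*},\ \rho^*u,\ c_\nu\rho^*q-\frac{bn}{\rho^*}\Big),\qquad B_0U=(\dive u,\ \na P-Lu,\ -\kappa\Delta q),\\
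VU=\big(g\cdot u,\ -(P-bq)g,\ -b\,g\cdot u\big).
\end{gather*}
The matrix $M$ is symmetric and uniformly positive definite. The matrix $V$ is skew-symmetric, and its entries are derivatives of coefficients. Let $J(P,u,q)=(P,-u,q)$. Then $JM=MJ$, the matrix $JV$ is symmetric, and
\begin{equation}\label{struct}
\la BU,U\ra=\mu\|\na u\|^2+(\mu+\lambda)\|\dive u\|^2+\kappa\|\na q\|^2,\qquad\la BU,J\Phi\ra=\la JU,B\Phi\ra.
\end{equation}

Each $f_i$ is a sum of terms of the types $W\na W$, $W\na^2v$, $\na u\na u$ and $WW\na\rho^*$, multiplied by smooth functions of $(\rho^*,W)$. When $\|W\|_{H^N}$ is small, these functions are bounded multipliers of $H^m$ for $m\le N$. Hence \eqref{x1} and \eqref{p1} give
\begin{gather}
\|F\|_{L^1\cap H^1}\ls\|W\|_{H^N}\|\na W\|_{H^2},\qquad\|F\|_{H^1}\ls\|\na W\|_{H^2}^2,\label{n1}\\
\|F\|_{H^{N-1}}\ls\|W\|_{H^N}\big(\|W\|_{X_N}+\|\na^{N+1}v\|\big).\label{n2}
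\end{gather}

\subsection{Energy estimates}
This subsection uses only (H). Let $\mathcal D_m=\|\na W\|_{H^{m-1}}^2+\|\na^{m+1}v\|^2$.

\begin{prop}\label{EN}
There are quadratic functionals $\mathcal E_m\sim\|W\|_{H^m}^2$, $m=1,N$, with the following properties.

{\rm(a)} Solutions of \eqref{sym} with $F=0$ and $H^1$ data satisfy $\frac d{dt}\mathcal E_1+c\mathcal D_1\le0$.

{\rm(b)} Solutions of the nonlinear problem satisfy, as long as $\|W\|_{H^N}$ is small enough,
\begin{gather}
\frac d{dt}\mathcal E_N+c\mathcal D_N\le0,\label{e1}\\
\sup_{\tau\le t}(1+\tau)^r\|W(\tau)\|_{X_N}\ls\|W_0\|_{H^N}+\sup_{\tau\le t}(1+\tau)^r\|W(\tau)\|_X\qquad(0\le r\le\tfrac32).\label{e2}
\end{gather}
\end{prop}
\begin{proof}
The computations below are justified by mollification in the usual way. Define
\[
E_m=\sum_{|\alpha|=m}\int\Big(\frac{\rho^*}a|\pa^\alpha\sigma|^2+\rho^*|\pa^\alpha u|^2+c_\nu\rho^*|\pa^\alpha q|^2\Big)dx,\qquad
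I_m=\sum_{|\alpha|=m-1}\la\pa^\alpha u,\na\pa^\alpha\sigma\ra.
\]
Since $E_0=\la MU,U\ra$, \eqref{struct} gives
\begin{equation}\label{e0}
\frac d{dt}E_0+c\|\na v\|^2\le2|\la F,U\ra|.
\end{equation}
For higher derivatives, write \eqref{pert} as
\begin{gather*}
\sigma_t+a\dive u=-ag\cdot u+\frac{af_1}{\rho^*},\qquad
u_t+\na\sigma+\frac{b\na q-Lu}{\rho^*}=\frac{f_2-q\na b}{\rho^*},\qquad
q_t+\frac{b\dive u-\kappa\Delta q}{c_\nu\rho^*}=\frac{f_3}{c_\nu\rho^*}.
\end{gather*}
Let $m\in\{1,N\}$ and $[v]_m=\|\na^mv\|+\|v\|_{X_m}$. We denote by $\mathcal R_m$ the contributions of $f_1,f_2,f_3$.

Apply $\pa^\alpha$ with $|\alpha|=m$, and multiply the three equations by $\frac{\rho^*}a\pa^\alpha\sigma$, $\rho^*\pa^\alpha u$ and $c_\nu\rho^*\pa^\alpha q$. After integration by parts, the first order terms leave $O(\|\na^mu\|\|\na^m(\sigma,q)\|)$. By Lemma \ref{prod}, the commutators and zeroth order terms are bounded in $L^2$ by $C\|v\|_{X_m}$ in the first equation, and by $C\|v\|_{X_{m+1}}$ in the other two. None of them contains $\sigma$. Thus
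\[
\frac d{dt}E_m+c\|\na^{m+1}v\|^2\le C[v]_m\big(\|\na^m\sigma\|+\|\na^{m+1}v\|+[v]_m\big)+\mathcal R_m.
\]
For $|\alpha|=m-1$, the linear parts of $\pa^\alpha(u_t+\na\sigma)$ and $\pa^\alpha\sigma_t$ are bounded in $L^2$ by $C([v]_m+\|\na^{m+1}v\|)$. Hence
\[
\frac d{dt}I_m+c\|\na^m\sigma\|^2\le C\big(\|\na^{m+1}v\|^2+[v]_m^2\big)+\mathcal R_m.
\]
For a small fixed $\eta>0$, the functional $H_m=E_m+\eta I_m$ therefore satisfies
\begin{equation}\label{Hm}
\frac d{dt}H_m+c\big(\|\na^m\sigma\|^2+\|\na^{m+1}v\|^2\big)\le C[v]_m^2+\mathcal R_m.
\end{equation}
Since $[v]_1\ls\|\na v\|$, we may take $\mathcal E_1=H_1+\Lambda_0E_0$ with $\Lambda_0$ large. This proves (a). In the nonlinear case, \eqref{e0}, \eqref{Hm} and \eqref{n1} give
\begin{equation}\label{E1}
\frac d{dt}\mathcal E_1+c\mathcal D_1\le C\|W\|_{H^N}\mathcal D_N.
\end{equation}

Next we claim that $|\mathcal R_N|\ls\|W\|_{H^N}(\|W\|_{X_N}^2+\|\na^{N+1}v\|^2)$. For the terms coming from $I_N$ this follows from \eqref{n2}. So it does for the terms of $E_N$ containing $f_2$ and $f_3$, after one integration by parts. In the remaining term,
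\[
\frac{af_1}{\rho^*}=-u\cdot\na\sigma-\sigma\dive u-\sigma u\cdot\na\log\frac{\rho^*}a.
\]
The part $u\cdot\na\pa^\alpha\sigma$ is integrated by parts and contributes $O(\|u\|_{W^{1,\infty}}\|\na^N\sigma\|^2)$. By Lemma \ref{prod}, the other parts are bounded in $L^2$ by $C\|W\|_{H^N}(\|\sigma\|_{X_N}+\|u\|_{X_{N+1}})$. This proves the claim.

Now use \eqref{x1}, \eqref{x2} and the smallness of $\|W\|_{H^N}$ in \eqref{Hm}. We get
\begin{equation}\label{HN}
\frac d{dt}H_N+c\big(\|W\|_{X_N}^2+\|\na^{N+1}v\|^2\big)\le C\|W\|_X^2.
\end{equation}
Since $N-1\geq2$ and $\eta$ is small, $c\|W\|_{X_N}^2-C\|W\|_X^2\le H_N\le C\|W\|_{X_N}^2$. So \eqref{e2} follows from \eqref{HN} by Gronwall's inequality. Finally $\|W\|_X^2\ls\mathcal D_1$, so \eqref{E1} and \eqref{HN} give \eqref{e1} for $\mathcal E_N=H_N+\Lambda_1\mathcal E_1$ with $\Lambda_1$ large.
\end{proof}

Standard local existence in $H^N$ for symmetric hyperbolic-parabolic systems \cite{MN80,Ka}, together with \eqref{e1}, gives the global solution and \eqref{energy}. In the rest of this section we assume \eqref{crit}.

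\subsection{The stationary linearized problem}
Let $\mathbb P$ be the Leray projection. The inverse of $B_0$ is the Fourier multiplier
\[
B_0^{-1}(y_1,y_2,y_3)=\Big(\Delta^{-1}\dive y_2+(2\mu+\lambda)y_1,\ \ \na\Delta^{-1}y_1-\mu^{-1}\Delta^{-1}\mathbb Py_2,\ \ -\kappa^{-1}\Delta^{-1}y_3\Big),
\]
whose symbol is $O(1+|\xi|^{-2})$. By \eqref{p1}, \eqref{l1} and \eqref{l2}, any multiplier $\mathcal A$ of this size and any matrix $V'$ with entries in $\Y$ satisfy
\begin{equation}\label{Kb}
\|\mathcal AV'\|_{X\to X}+\|\mathcal AV'\|_{\dot H^1\to\dot H^1}\ls\|V'\|_\Y.
\end{equation}
Put $K=B_0^{-1}V$, so that $B=B_0(I+K)$ on $X$. By \eqref{l1},
\begin{equation}\label{Ksmall}
\|\Pi_{-\ell}K\|_{X\to X}\to0\qquad\text{as }\ell\to\infty.
\end{equation}

\begin{lemm}\label{inv}
The operator $I+K$ is invertible on $X$. For each $z\in\R^5$,
\[
Z[z]=z-(I+K)^{-1}B_0^{-1}(Vz)
\]
is the only solution of $BZ=0$ in $z+X$, and $Z[z]-z\in X_2$.
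\end{lemm}
\begin{proof}
Write $K=K_0+\mathcal AV$, where $K_0U=((2\mu+\lambda)g\cdot u,0,0)$ and the symbol of $\mathcal A$ is $O(|\xi|^{-1}+|\xi|^{-2})$. Since $K_0^2=0$, the operator $I+K_0$ is invertible. If $V'\in C_c^\infty$, then $U\mapsto V'U$ is compact from $X$ to $L^1\cap L^2$, and $\mathcal A$ maps $L^1\cap L^2$ boundedly into $X$. By \eqref{Kb} and density, $\mathcal AV$ is compact on $X$. Thus $I+K$ is Fredholm of index zero.

Let $U\in X$ and $U+KU=0$. Choose $V'\in C_c^\infty$ so that $K''=B_0^{-1}(V-V')$ has norm less than $1$ on both $X$ and $\dot H^1$. Then $(I+K'')U=-B_0^{-1}(V'U)\in\dot H^1$, and the Neumann series shows that $U\in\dot H^1$. Hence $VU\in\dot H^{-1}\cap H^1$, and the formula for $B_0^{-1}$ gives $P\in L^2$. We may therefore pair $BU=0$ with $U$. By \eqref{l2} and density, $\la VU,U\ra=0$, so \eqref{struct} gives $v=0$. The momentum equation then reads $\rho^*\na(P/\rho^*)=0$, and $P\in L^2$ forces $P=0$. So $I+K$ is invertible.

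The formula for $Z[z]$ and its uniqueness follow, because $B_0$ is injective on $X$. Finally, $Z-z=-B_0^{-1}(VZ)$ with $VZ\in H^1$. The operator $\mathcal A$ gains one derivative at high frequencies, so the last four components of $Z-z$ lie in $X_2$. Then the term $g\cdot u$ lies in $H^2$, and the first component is in $X_2$ as well.
\end{proof}

\subsection{Decay of the linearized system}
Let $S(t)$ be the semigroup on $H^1$ that solves $MU_t+BU=0$. Since $\|BU\|^2\ls\mathcal D_1$, Proposition \ref{EN}(a) gives
\begin{equation}\label{Sb}
\sup_{t\geq0}\|S(t)f\|_{H^1}^2+\int_0^\infty\big(\|\na S(t)f\|^2+\|\pa_tS(t)f\|^2\big)dt\ls\|f\|_{H^1}^2.
\end{equation}
Let $M_\infty$ be the value of $M$ at infinity, $A_0=M_\infty^{-1}B_0$ and $S_0(t)=e^{-tA_0}$. The symbol of this constant coefficient semigroup satisfies the classical bound \cite{MN79,SK}
\begin{equation}\label{free}
|\wh S_0(t,\xi)|\le Ce^{-c\min\{|\xi|^2,1\}t}.
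\end{equation}
In particular,
\begin{equation}\label{free2}
\|S_0(t)f\|_X\ls(1+t)^{-\frac34}\|f\|_{H^1},\qquad\|S_0(t)f^l\|\ls(1+t)^{-\frac34}\|f^l\|_{\dot B^{-3/2}_{2,\infty}}.
\end{equation}
Write $\wt U=M_\infty^{-1}MU=U+\beta U$, where $\beta=M_\infty^{-1}M-I$. Then \eqref{sym} is equivalent to
\begin{equation}\label{tilde}
\wt U_t+A_0\wt U=G+M_\infty^{-1}F,\qquad G=A_0(\beta U)-M_\infty^{-1}VU.
\end{equation}

\begin{lemm}\label{diff}
For $t,\tau\geq0$, we have $\|S(t)(S(\tau)-I)\|_{H^1\to H^1}\ls(1+\tau)(1+t)^{-1/2}$.
\end{lemm}
\begin{proof}
Let $Y(t)=S(t+\tau)f-S(t)f$. By \eqref{Sb}, $\int_0^\infty\|Y\|^2dt\ls\tau^2\|f\|_{H^1}^2$ and $\int_0^\infty\|\na Y\|^2dt\ls\|f\|_{H^1}^2$. Also $\|Y(t)\|_{H^1}\ls\|Y(t')\|_{H^1}$ for $t'\le t$. Integrate the square of this inequality over $0\le t'\le t$.
\end{proof}

The following proposition is the key step.

\begin{prop}\label{key}
There is a function $\epsilon(t)$, tending to $0$ as $t\to\infty$, such that for all $f\in H^1$
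\begin{gather}
\|S(t)f\|_X\ls(1+t)^{-\frac34}\|f\|_{H^1},\label{k1}\\
\|(I+K)S(t)f-S_0(t)\wt f\|_X\le\epsilon(t)(1+t)^{-\frac34}\|f\|_{H^1}.\label{k2}
\end{gather}
\end{prop}
\begin{proof}
Let $\|f\|_{H^1}=1$ and $U(t)=S(t)f$. For $T\geq1$ set
\[
\zeta(t)=\min\{1+t,T\}^{\frac34},\qquad\mathcal M=\sup_{t\geq0}\zeta(t)\|U(t)\|_X.
\]
Then $\mathcal M<\infty$ by \eqref{Sb}. No constant below depends on $T$. Fix $\ell\geq2$ and $h\geq1$.

\emph{Low frequencies.} By \eqref{l1}, $\|\Delta_jG\|\ls c_j2^{j/2}\|U\|_X$ for $j\le0$. For $\tau\le t$ we have $\zeta(t)/\zeta(\tau)\le(\frac{1+t}{1+\tau})^{3/4}$. So Duhamel's formula for \eqref{tilde}, \eqref{free} and Lemma \ref{facts}(b) give
\[
2^{\frac{3j}2}\|\Delta_j(\wt U(t)-S_0(t)\wt f)\|\ls c_j\int_0^t4^je^{-c4^j(t-\tau)}\frac{\mathcal M}{\zeta(\tau)}d\tau\ls c_j\frac{\mathcal M}{\zeta(t)}.
\]
By \eqref{l1} again, $2^{3j/2}\|\Delta_j(\wt U-U)\|\le2^jc_j\|U\|_X$. Together with \eqref{Ksmall}, this yields
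\begin{equation}\label{klow}
\big\|\Pi_{-\ell}\big((I+K)U(t)-S_0(t)\wt f\big)\big\|_X\le\epsilon_\ell\frac{\mathcal M}{\zeta(t)},\qquad\text{where }\epsilon_\ell\to0\text{ as }\ell\to\infty.
\end{equation}

\emph{Remaining frequencies.} For $t\geq2h$, let $\bar U(t)=\frac1{2h}\int_{t-h}^{t+h}U(\tau)d\tau$. Then
\[
\bar U(t)-U(t)=\frac1{2h}\int_0^h\Big[S\Big(\frac{t-\tau}2\Big)(S(\tau)-I)\Big]^2f\,d\tau,
\]
so Lemma \ref{diff} gives $\|\bar U(t)-U(t)\|_{H^1}\ls h^2(1+t)^{-1}$. On the other hand,
\[
B_0(I+K)\bar U(t)=B\bar U(t)=-\frac1{2h}M\big(U(t+h)-U(t-h)\big).
\]
The operators $M$ and $(I-\Pi_{-\ell})B_0^{-1}$ are bounded on $X$, and $\zeta(t\pm h)\geq\zeta(t)/2$. Hence
\[
\|(I-\Pi_{-\ell})(I+K)\bar U(t)\|_X\le\frac{C_\ell}h\frac{\mathcal M}{\zeta(t)}.
\]
Finally, $(I-\Pi_{-\ell})S_0(t)\wt f$ decays exponentially in $H^1$. Combining these bounds with \eqref{klow}, we find for $t\geq2h$ that
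\begin{equation}\label{kall}
\|(I+K)U(t)-S_0(t)\wt f\|_X\le\Big(\epsilon_\ell+\frac{C_\ell}h\Big)\frac{\mathcal M}{\zeta(t)}+\frac{C_{\ell,h}}{1+t}.
\end{equation}

Choose $\ell$, and then $h$, so that $\|(I+K)^{-1}\|_{X\to X}(\epsilon_\ell+C_\ell/h)\le\frac12$. Use \eqref{kall} and \eqref{free2} for $t\geq2h$, and \eqref{Sb} for $t\le2h$. This gives $\mathcal M\le\frac12\mathcal M+C$, and letting $T\to\infty$ proves \eqref{k1}. Now \eqref{kall} holds with $T=\infty$ and $\mathcal M\le C$, for all $\ell$ and $h$. Letting $t\to\infty$, then $h\to\infty$, then $\ell\to\infty$ proves \eqref{k2}.
\end{proof}

\begin{lemm}\label{lin}
For $0\le s\le\frac32$,
\begin{equation}\label{lind}
\|S(t)f\|_{H^1}+(1+t)^{\frac12}\|\na S(t)f\|+(1+t)^{\frac34}\|S(t)f\|_X\ls(1+t)^{-\frac s2}\|f\|_{H^1\cap\dot B^{-s}_{2,\infty}}.
\end{equation}
\end{lemm}
\begin{proof}
It suffices to bound the first term. The third then follows from $S(t)=S(t/2)^2$ and \eqref{k1}, and the second from \eqref{x3}. The case $s=0$ is \eqref{Sb}.

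Let $s=\frac32$ and $U=S(t)f$. By \eqref{struct}, for $\Phi\in H^1$ the quantity $\la MS(\tau)f,JS(t-\tau)\Phi\ra$ does not depend on $\tau$. So \eqref{x3} and \eqref{k1} give
\[
|\la MU(t),J\Phi\ra|=|\la f,MJS(t)\Phi\ra|\ls(1+t)^{-\frac34}\|f\|_{L^2\cap\dot B^{-3/2}_{2,\infty}}\|\Phi\|_{H^1}.
\]
This bounds $\|MU(t)\|_{H^{-1}}$. Since $\|U\|^2\ls\la MU,U\ra\le\|MU\|_{H^{-1}}\|U\|_{H^1}$, we have $\mathcal E_1\ls\mathcal D_1+\|MU\|_{H^{-1}}^2$. Thus $\frac d{dt}\mathcal E_1+c\mathcal E_1\le C\|MU\|_{H^{-1}}^2$, and Gronwall's inequality gives the bound.

For $0<s<\frac32$, choose $j\le0$ with $2^j\sim(1+t)^{-1/2}$. Then
\[
\|\Pi_jf\|_{H^1}\ls2^{js}\|f\|_{\dot B^{-s}_{2,\infty}},\qquad
\|f-\Pi_jf\|_{H^1\cap\dot B^{-3/2}_{2,\infty}}\ls2^{j(s-\frac32)}\|f\|_{H^1\cap\dot B^{-s}_{2,\infty}}.
\]
Apply the two endpoint cases to these two pieces.
\end{proof}

\subsection{Decay of the nonlinear solution}
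\noindent\underline{\textbf{The proof of Theorem \ref{T1}.}}
It remains to prove \eqref{upper}. We use
\[
U(t)=S(t)U_0+\int_0^tS(t-\tau)M^{-1}F(\tau)\,d\tau.
\]
Let $\mathcal N(t)=\sup_{\tau\le t}(1+\tau)^{(s+1)/2}\|\na W(\tau)\|_{H^{N-1}}$. By \eqref{energy} and \eqref{n1}, $\|F\|_{L^1\cap H^1}\ls\delta\|\na W\|_{H^2}$. Apply \eqref{lind} to $U_0$, and its case $s=\frac32$ to $M^{-1}F$. By Lemma \ref{facts}(b),
\[
\|\na U(t)\|\le\big(C_s\mathcal K_s+C\delta\mathcal N(t)\big)(1+t)^{-\frac{s+1}2}.
\]
By \eqref{e2} and $\|W\|_X\ls\|\na W\|$, this gives $\mathcal N\le C_s\mathcal K_s+C\delta\mathcal N$. So for small $\delta$, independent of $s$,
\begin{equation}\label{grad}
\|\na W(t)\|_{H^{N-1}}\ls\mathcal K_s(1+t)^{-\frac{s+1}2},\qquad\|F(t)\|_{L^1\cap H^1}\ls\|W_0\|_{H^N}\mathcal K_s(1+t)^{-\frac{s+1}2}.
\end{equation}

Since $(1+\tau)^{-(s+1)/2}\le(1+t)^{3/4-s/2}(1+\tau)^{-5/4}$ for $\tau\le t$, we have
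\begin{equation}\label{intF}
\int_0^t\|F\|_{L^1\cap H^1}d\tau\ls\|W_0\|_{H^N}\mathcal K_s(1+t)^{\frac34-\frac s2}.
\end{equation}
By \eqref{lind}, the part of the Duhamel integral over $[0,t/2]$ is therefore $O(\mathcal K_s(1+t)^{-s/2})$ in $L^2$ and $O(\mathcal K_s(1+t)^{-s/2-3/4})$ in $X$. By \eqref{grad}, the part over $[t/2,t]$ is $O(\mathcal K_s(1+t)^{-s/2-1/4})$ in $L^2$. In $X$, \eqref{k1} and the second bound of \eqref{n1} give
\begin{equation}\label{tail}
\Big\|\int_{t/2}^tS(t-\tau)M^{-1}F\,d\tau\Big\|_X\ls(1+t)^{\frac14}\sup_{t/2\le\tau\le t}\|\na W(\tau)\|_{H^2}^2.
\end{equation}
Use \eqref{grad} with the given $s$ for one factor, and with $s=0$ for the other. The right side is then $O(\mathcal K_0\mathcal K_s(1+t)^{-s/2-3/4})$, and $\mathcal K_0\ls\delta$. With \eqref{e2} we conclude that
\begin{equation}\label{final}
\|W(t)\|\ls\mathcal K_s(1+t)^{-\frac s2},\qquad\|W(t)\|_{X_N}\ls\mathcal K_s(1+t)^{-\frac s2-\frac34}.
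\end{equation}
Now \eqref{upper} follows from \eqref{grad}, \eqref{final} and \eqref{x2}.\qed

\section{Optimality of the decay rates and of the class of potentials}\label{S4}
We begin with two identities that need only (H). Suppose that $W_0\in L^1$, that $\|W(t)\|\to0$, and that $F\in L^1(0,\infty;L^1)$. Test \eqref{sym} with $J\Phi$, where $\Phi\in H^2$ does not depend on time. By \eqref{struct},
\begin{equation}\label{test}
\la MU_0,J\Phi\ra+\int_0^\infty\la F,J\Phi\ra\,dt=\int_0^\infty\la JU,B\Phi\ra\,dt.
\end{equation}
For the ideal gas, $a=R$, $b=R\rho^*$ and $g=-\na\phi/R$. One checks that $Z^\theta=(\rho^*\phi,0,1)$ solves $BZ^\theta=0$.

\begin{lemm}\label{cons}
For the ideal gas, under the assumptions just made, $\la MU_0,Z^\theta\ra+\int_0^\infty\la F,Z^\theta\ra\,dt=Q_0$.
\end{lemm}
\begin{proof}
Let $\mathbb S$ be the viscous stress. Subtracting $c_\nu+R$ times the mass equation from the balance of total energy gives
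\[
\pa_t\Big(\frac12\rho|u|^2+c_\nu\rho q+(\phi-R)n\Big)+\dive\Big(\rho u\Big(\frac12|u|^2+(c_\nu+R)q+\phi\Big)-\mathbb Su-\kappa\na q\Big)=0.
\]
Multiplying \eqref{sym} by $Z^\theta$ gives
\[
\pa_t\big(c_\nu\rho^*q+(\phi-R)n\big)+\dive(\rho^*\phi u-\kappa\na q)=F\cdot Z^\theta.
\]
The difference of the two fluxes is at least quadratic in $W$ and $\na u$, hence integrable. Subtracting and integrating, we get
$\int_0^\infty\la F,Z^\theta\ra dt=\int(\frac12\rho_0|u_0|^2+c_\nu n_0q_0)dx$.
Now add $\la MU_0,Z^\theta\ra=\int(c_\nu\rho^*q_0+(\phi-R)n_0)dx$.
\end{proof}

\subsection{Asymptotic profile and lower bounds}
Assume \eqref{crit}. In this subsection constants may depend on the solution. We treat two cases together.
\begin{itemize}
\item[(A)] $s=\frac32$ and $W_0\in L^1$. We define $w\in\R^5$ by
\[
M_\infty w=\int MU_0\,dx+\int_0^\infty\!\!\int(F-VU)\,dx\,dt.
\]
The time integral converges by \eqref{om} below.
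\item[(B)] $0<s<\frac32$, and $\wt U_0$ has Fourier transform $|\xi|^{s-3/2}\varphi_0(\xi)w$, where $w=(0,\varepsilon\mathbf e_1,0)$ and $\varepsilon\neq0$ is small. Then $W_0$ is $O(\varepsilon)$ in $H^N\cap\dot B^{-s}_{2,\infty}$.
\end{itemize}
In both cases we define $\mathbf m\in\R^3$, $\mathfrak q\in\R$ and $\Gamma$ by
\[
M_\infty w=(w_1,\mathbf m,\mathfrak q),\qquad\wh\Gamma(t,\xi)=|\xi|^{s-\frac32}\varphi_0(\xi)\wh S_0(t,\xi)w.
\]

\begin{lemm}\label{comp}
As $t\to\infty$,
\begin{equation}\label{c1}
\|\wt U^l(t)-\Gamma(t)\|=o(t^{-\frac s2}),\qquad\|(I+K)U(t)-\Gamma(t)\|_X=o(t^{-\frac s2-\frac34}).
\end{equation}
\end{lemm}
\begin{proof}
Let $(\varsigma_i)\in\ell^1$ be the sequence of Lemma \ref{low} for $V$ and $\beta$, and put
\[
\omega(\tau)=(1+\tau)^{-\frac54}+\sum_i\varsigma_i\min\{2^{\frac i2}(1+\tau)^{-\frac34},2^{-\frac i2}(1+\tau)^{-\frac54}\}.
\]
Each minimum has integral at most $8$. So $\omega$ is integrable and nonincreasing, and therefore $\tau\omega(\tau)\to0$. Bernstein's inequality gives $\|A_0(\beta U)^l\|_{\dot B^{-3/2}_{2,\infty}}\ls\|\beta U\|_{L^{3/2}}$. By \eqref{l3}, \eqref{grad} and \eqref{final},
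\begin{equation}\label{om}
\|G^l(\tau)\|_{\dot B^{-3/2}_{2,\infty}}+\|F(\tau)\|_{L^1}+\Big|\int VU(\tau)\,dx\Big|\ls(1+\tau)^{\frac34-\frac s2}\omega(\tau).
\end{equation}
We now use Duhamel's formula for \eqref{tilde} and \eqref{free2}.

In case (B), $S_0(t)\wt U_0^l-\Gamma(t)$ decays exponentially. The right side of \eqref{om} is $o(\tau^{-1/4-s/2})$, and $\frac14+\frac s2<1$. So the Duhamel integral is $o(t^{-s/2})$ in $L^2$.

In case (A), the integral over $[t/2,t]$ is $O(t^{1/4}\omega(t/2))=o(t^{-3/4})$. For fixed $\tau$ and $y\in L^1$, the substitution $\xi=\eta/\sqrt t$ and dominated convergence give
\[
t^{\frac34}\big\|\varphi_0\wh S_0(t-\tau,\xi)\big(\wh y(\xi)-\wh S_0(\tau,\xi)\wh y(0)\big)\big\|_{L^2_\xi}\to0.
\]
We apply this to $y=\wt U_0$ with $\tau=0$, and to $y=M_\infty^{-1}(F-VU)(\tau)$, which is integrable since $V,U\in L^2$. Also $\beta U(\tau)\in L^{6/5}$, so $\|S_0(t-\tau)A_0(\beta U(\tau))^l\|=O(t^{-1})$ for fixed $\tau$. On $[0,t/2]$ the integrand, multiplied by $t^{3/4}$, is bounded by $C\omega(\tau)$. Dominated convergence in $\tau$ now gives the first estimate of \eqref{c1}.

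By \eqref{tail} and \eqref{grad}, $U(t)=S(t/2)U(t/2)+O(t^{-s-3/4})$ in $X$. Hence \eqref{k2} gives
\[
(I+K)U(t)=S_0(t/2)\wt U(t/2)+o(t^{-\frac s2-\frac34})\quad\text{in }X.
\]
The contribution of $\wt U^h(t/2)$ decays exponentially. Since $S_0(t/2)\Gamma(t/2)=\Gamma(t)$, the second estimate of \eqref{c1} follows from the first and \eqref{free2}.
\end{proof}

\begin{lemm}\label{gam}
The functions $\Gamma_t=t^{s/2+3/4}\Gamma(t)$, $t\geq1$, are bounded in $X$. As $t\to\infty$, we have $\|\na^2\Gamma_t\|\to0$ and $\Gamma_t\to z$ in $C^1_{loc}$, where
\begin{equation}\label{z}
z=\frac1{(2\pi)^3}\int|\eta|^{s-\frac32}\Big(0,\ \frac{2\mathbf m}{3\rho_\infty}e^{-\mu|\eta|^2/\rho_\infty},\ \frac{\mathfrak q}de^{-\kappa|\eta|^2/d}\Big)d\eta.
\end{equation}
\end{lemm}
\begin{proof}
By \eqref{free}, $\Gamma_t$ is bounded in $X$, $\|\na^2\Gamma_t\|\ls t^{-1/4}$ and $\|\na\Gamma_t\|_{L^\infty}\ls t^{-1/2}$. It remains to find the limit of
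\[
\Gamma_t(0)=(2\pi)^{-3}\int|\eta|^{s-\frac32}\varphi_0(\eta/\sqrt t)\,\wh S_0(t,\eta/\sqrt t)w\,d\eta.
\]
On velocities orthogonal to $\xi$, the symbol $\wh S_0$ equals $e^{-\mu|\xi|^2t/\rho_\infty}$. The projection onto these velocities has spherical mean $\frac23I$. In the remaining variables $(P,u\cdot\xi/|\xi|,q)$, the symbol of $A_0$ is
\[
M_\infty^{-1}\big(i|\xi|B_1+|\xi|^2B_2\big),\qquad B_1=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad B_2={\rm diag}(0,2\mu+\lambda,\kappa).
\]
The matrix $M_\infty^{-1}B_1$ is symmetric for the inner product defined by $M_\infty$. It has simple eigenvalues $c_-<0<c_+$ and $0$, and its kernel is spanned by $(0,0,1)$. Note that $M_\infty(0,0,1)\cdot(0,0,1)=d$. By perturbation theory, the eigenvalues of the symbol are
\[
\frac\kappa d|\xi|^2+O(|\xi|^3)\qquad\text{and}\qquad ic_\pm|\xi|+\nu_\pm|\xi|^2+O(|\xi|^3),\quad\nu_\pm>0.
\]
As $\xi\to0$, the eigenprojections tend to the $M_\infty$-orthogonal ones of $M_\infty^{-1}B_1$. The one onto the kernel sends $w$ to $(0,0,\mathfrak q/d)$. The other two modes carry the factors $e^{-ic_\pm\sqrt t|\eta|}$, so they disappear in the limit by the Riemann-Lebesgue lemma. Dominated convergence, justified by \eqref{free}, gives \eqref{z}.
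\end{proof}

\noindent\underline{\textbf{The proof of Theorem \ref{T2}.}}
\emph{Convergence.} We have $B_0^{-1}V(\Gamma_t-z)\to0$ in $X$. Indeed, this is clear from Lemma \ref{gam} when $V$ is replaced by a matrix in $C_c^\infty$, and it extends to $V$ by density and \eqref{Kb}. Since $(I+K)^{-1}\Gamma_t=\Gamma_t-(I+K)^{-1}K\Gamma_t$, Lemma \ref{comp} gives
\[
t^{\frac s2+\frac34}U(t)-\Gamma_t\to Z[z]-z\quad\text{in }X.
\]
Write $W=\mathcal TU$, where $\mathcal T$ is a matrix of coefficients with limit $\mathcal T_\infty$, and put $W^\sharp=\mathcal TZ[z]$. The same density argument, now using \eqref{p2}, shows that $(\mathcal T-\mathcal T_\infty)(\Gamma_t-z)\to0$ in $\dot H^1$. Therefore
\[
t^{\frac s2+\frac34}W(t)-W^\sharp-\mathcal T_\infty(\Gamma_t-z)\to0\quad\text{in }X.
\]
So $t^{s/2+3/4}W\to W^\sharp$ in $H^1_{loc}$, and the second derivatives converge in $H^{-1}$. By \eqref{final}, the family is bounded in $X_N$. Hence it converges locally uniformly, and the second derivatives converge in $H^{N-3}$ and weakly in $H^{N-2}$. The stationary system in the theorem is $BZ=0$, and for $s=\frac32$ the vector \eqref{z} is the one in \eqref{limit}. Uniqueness follows from Lemma \ref{inv}.

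\emph{The constants in case} (A). For $y\in\R^5$, take $\Phi=(I-\Pi_{-\ell})(Z[y]-y)$ in \eqref{test}. As $\ell\to\infty$, $\Phi\to Z[y]-y$ uniformly. By \eqref{l1} and \eqref{p1},
\[
B\Phi+Vy=\Pi_{-\ell}(VZ[y])-V\Pi_{-\ell}(Z[y]-y)\to0\quad\text{in }\dot B^{-1/2}_{2,1}.
\]
As in the proof of \eqref{om}, $\int_0^\infty|\la\gamma,U\ra|dt\ls\|\gamma\|_{\dot B^{-1/2}_{2,1}}$. So we may pass to the limit in \eqref{test}. Using $\la JU,Vy\ra=\la VU,Jy\ra$ and the definition of $w$, we obtain
\begin{equation}\label{wform}
M_\infty w\cdot Jy=\la MU_0,JZ[y]\ra+\int_0^\infty\la F,JZ[y]\ra\,dt.
\end{equation}
Take $y=(0,-\mathbf e_i,0)$, $i=1,2,3$. The functions $Z[y]$ are bounded and linearly independent, so the first term on the right defines a bounded surjection $\mathcal L$. The second term is bounded by \eqref{intF}. For the ideal gas, $Z[(0,0,1)]=Z^\theta$ by uniqueness, and Lemma \ref{cons} gives $\mathfrak q=Q_0$. This proves (i).

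\emph{Lower bounds.} In (ii) and in case (B) we have $w\ne0$. The energy identity in Fourier variables gives $|\wh S_0(t,\xi)w|\geq ce^{-C|\xi|^2t}|w|$. So, by \eqref{c1}, the $L^2$ norm of the Fourier transform of $\wt U(t)$ on $\{1\le\sqrt t|\xi|\le2\}$ is at least $ct^{-s/2}$ for large $t$. This gives \eqref{lower} for $k=0,1$.

For $2\le k\le N$, weak convergence gives
\[
\liminf_{t\to\infty}t^{\frac s2+\frac34}\|\na^kW(t)\|\geq\|\na^kW^\sharp\|,
\]
and the same holds for each component. A bounded function whose derivatives of order $k$ vanish is constant. So it suffices to find a nonconstant component of $W^\sharp$.

Let $\mathbf m\ne0$, which includes case (B). Then $u^\sharp$ has a nonzero limit at infinity. If $u^\sharp$ were constant, $\dive(\rho^*u^\sharp)=0$ would make $\rho^*$ constant along parallel lines. Then $\rho^*\equiv\rho_\infty$ and $\phi\equiv0$, which is excluded.

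If the gas is ideal, $\mathbf m=0$ and $Q_0\ne0$, then $Z[z]$ is a nonzero multiple of $Z^\theta$. So $n^\sharp$ is a nonzero multiple of $e^{-\phi/R}(\phi-R)$. This is not constant, because the values of $\phi$ fill a nondegenerate interval. This proves (ii) and (iii).\qed

\subsection{Failure beyond the critical space}
\noindent\underline{\textbf{The proof of Theorem \ref{T3}.}}
Put $\la x\ra=1+|x|$, $\Lambda=\log(e^2+|x|^2)$ and $\psi=\log\Lambda$, so that $\phi=\varepsilon(2\pa_1\psi+x_1\Delta\psi)$. Then
\begin{equation}\label{psi}
|\na^{k+1}\psi|+|\na^k\phi|\le C_k\la x\ra^{-k-1}\Lambda^{-1}\qquad(k\geq0),
\end{equation}
and (H) follows. Decompose $\phi=\sum_{i\geq0}\phi_i$ smoothly, with $\phi_i$ supported where $\la x\ra\sim2^i$. Then $\|\phi_i\|+2^i\|\na\phi_i\|\ls2^{i/2}/(1+i)$. Hence
\[
2^{\frac j2}\|\Delta_j\phi\|\ls\sum_{i\geq0}\frac{2^{-|i+j|/2}}{1+i},
\]
which belongs to $\ell^r$ for every $r>1$.

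Suppose that $\|W(t)\|\ls(1+t)^{-3/4}$. We show that $Q_0=0$. Since $\mathcal E_N\ls\mathcal D_N+\|W\|^2$, \eqref{e1} gives $\mathcal E_N(t)\ls(1+t)^{-3/2}$, and then $\int_t^\infty\mathcal D_N\,d\tau\ls(1+t)^{-3/2}$. The Cauchy-Schwarz inequality on dyadic time intervals yields
\[
\int_t^\infty\|\na W\|_{H^2}\,d\tau\ls(1+t)^{-\frac14}.
\]
By \eqref{n1}, $F\in L^1(0,\infty;L^1)$, so \eqref{test} and Lemma \ref{cons} apply. Moreover, for $\varrho\geq1$, H\"older's inequality gives
\begin{equation}\label{ball}
\int_0^\infty\!\!\int_{|x|\le\varrho}\frac{|U|}{\varrho^2}\,dx\,dt\ls\varrho^{-\frac12}\int_0^{\varrho^2}\|U\|\,dt+\varrho^{\frac12}\int_{\varrho^2}^\infty\|U\|_{L^6}\,dt\ls1.
\end{equation}

For large $\varrho$, let $\psi_\varrho$ be the value of $\psi$ on $|x|=\varrho$, and define
\[
\Theta=\frac\varepsilon\kappa\varphi_0\Big(\frac x\varrho\Big)\big(\pa_1(x_1\psi)-\psi_\varrho\big),\qquad
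\mathbf v=\frac12\curl\Big(\varphi_0\Big(\frac x\varrho\Big)\mathbf e_1\times x\Big),\qquad
\Phi_\varrho=\Big(\rho^*\phi\,\Theta,\ \frac{\mathbf v}{\rho^*},\ \Theta\Big).
\]
Since $\dive\mathbf v=0$ and $BZ^\theta=0$,
\[
B\Phi_\varrho=\Big(0,\ \ \rho^*\phi\na\Theta-L\Big(\frac{\mathbf v}{\rho^*}\Big),\ \ \mathbf v\cdot\na\phi-\kappa\Delta\Theta\Big).
\]
On $|x|<\varrho$ we have $\mathbf v=\mathbf e_1$ and $\kappa\Delta\Theta=\pa_1\phi$, so the last component vanishes there. On $\varrho\le|x|\le2\varrho$, the derivatives of order $k\geq0$ of $\Theta$ and $\mathbf v$ are $O(\varrho^{-k})$. By \eqref{psi},
\[
|B\Phi_\varrho|\ls\la x\ra^{-2}\Lambda^{-2}+\varrho^{-2}\mathbf 1_{\{|x|\le2\varrho\}}.
\]
Apply \eqref{ball} on dyadic shells and use $\sum_i(1+i)^{-2}<\infty$. It follows that the right side of \eqref{test}, with $\Phi=\Phi_\varrho$, is bounded as $\varrho\to\infty$.

On the other hand, $\psi_\varrho\to\infty$, and $-\kappa\Phi_\varrho/(\varepsilon\psi_\varrho)\to Z^\theta$ pointwise and boundedly. Divide \eqref{test} by $\psi_\varrho$ and let $\varrho\to\infty$. We obtain
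\[
\la MU_0,Z^\theta\ra+\int_0^\infty\la F,Z^\theta\ra\,dt=0.
\]
By Lemma \ref{cons}, this says that $Q_0=0$.\qed

\end{document}
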